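\documentclass[11pt]{amsart}

\usepackage[dvipsnames]{xcolor}
\usepackage{enumitem}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[square]{natbib}
\usepackage[citecolor=PineGreen,colorlinks=true,linkcolor=RoyalBlue,urlcolor=BrickRed]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Cp}{cap}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{Step #1.}}

\begin{document}

\title{Exact asymptotics of critical parking in dimensions four and higher}
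\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the critical parking model, each site of $\Z^d$ holds a car or a parking
spot with equal probability, and every car performs a simple random walk until
it finds a free spot. For $d\geq4$, Bou-Rabee and Panagiotis showed that the
expected number of visits to a site in $n$ rounds has order $\log n$, and that
the density of driving cars at time $t$ is between $c/t$ and $C(\log t)/t$. We
prove that this density is asymptotic to $g/t$ for $d\geq5$ and to
$(g+2/(\pi^2g))/t$ for $d=4$, where $g$ is the Green function at the origin.
For initial laws with an exponential moment whose lower tail has an exponential
rate, possibly infinite, we compute the constant in front of $\log n$, both for
the particles and for the divisible sandpile. In dimension four it has a
freezing transition in the variance of the law. For irregular lower tails the
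constant need not exist, and the logarithm in the density bound cannot be
removed. The proofs start from an exact change of measure for the event that a
spot is still free.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}\label{sec:intro}

Let $\eta=(\eta(x))_{x\in\Z^d}$ be i.i.d.\ integers. A site with $\eta(x)>0$
starts with $\eta(x)$ particles, and a site with $\eta(x)<0$ starts with
$-\eta(x)$ holes. In every round each active particle makes an independent
simple random walk step, and the particles arriving at a site fill as many of
its holes as they can. A particle that fills a hole \textbf{settles} for good,
and the others remain \textbf{active}. The parking model of \citet{DGJLS} is the
case $\eta(0)=\pm1$, and the particle--hole model of \citet{CRS14} is the case
$\eta(0)\geq-1$.

Let $A_t(x)$ and $H_t(x)$ be the numbers of active particles and of unfilled
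holes at $x$ after round $t$. The \textbf{odometer} is $U_n=\sum_{t<n}A_t$, and
we write
\[
	S_t\coloneqq\E A_t(0)\,,\qquad m_n\coloneqq\E U_n(0)=\sum_{t<n}S_t\,.
\]
The \textbf{divisible sandpile odometer} is defined by $u_0=0$ and
$u_{n+1}=(\eta+Pu_n)^+$, where $P$ is the transition operator of the walk.
Throughout the paper $d\geq4$ and the law is critical:
\begin{equation}\label{eq:standing}
	\E\eta(0)=0\,,\qquad \sigma^2\coloneqq\Var\eta(0)>0\,,\qquad
	\E e^{c|\eta(0)|}<\infty\quad\text{for some }c>0\,.
\end{equation}
Under these assumptions, \citet[Theorem~1.2 and Corollary~1.3]{BP} proved that
\begin{equation}\label{eq:known}
	m_n\asymp\E u_n(0)+\log n\asymp\log n\,,\qquad
	\frac ct\leq S_t\leq\frac{C\log t}t\,.
\end{equation}
In dimensions at most three they obtained a true asymptotic for $m_n$. From
dimension four on, \eqref{eq:known} leaves open both the asymptotics of $m_n$,
which \citet[Open Question~1]{DGJLS} asked about for the parking model, and the
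order of $S_t$. We settle both for the parking model in every dimension
$d\geq4$.

\subsection{The growth constant}

Let $G$ be the Green function of simple random walk, let $g\coloneqq G(0)$, and
let
\[
	\kappa\coloneqq
	\begin{cases}
		2\sigma^2/\pi^2&d=4\,,\\
		0&d\geq5\,.
	\end{cases}
\]
We call the lower tail \textbf{regular} if the limit
\begin{equation}\label{eq:alpha}
	\alpha\coloneqq\lim_{k\to\infty}-\frac1k\log\P(\eta(0)\leq-k)\in(0,\infty]
\end{equation}
exists. A law that is bounded below has a regular lower tail with
$\alpha=\infty$.

\begin{theorem}[Growth constants]\label{thm:growth}
	Let $d\geq4$, and assume \eqref{eq:standing} and \eqref{eq:alpha}. Then
	\begin{align}
		\lim_{n\to\infty}\frac{\E U_n(0)}{\log n}
		&=\mu\coloneqq\inf\Bigl\{\frac1\beta+\kappa\beta:
		0<\beta\leq\frac{1-e^{-\alpha}}g\Bigr\}\,,\label{eq:mu}\\
		\lim_{n\to\infty}\frac{\E u_n(0)}{\log n}
		&=\inf\Bigl\{\frac1\beta+\kappa\beta:0<\beta\leq\frac\alpha g\Bigr\}\,.
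		\label{eq:mu-div}
	\end{align}
\end{theorem}

When $\eta(0)$ is bounded below, \eqref{eq:mu} reads
\[
	\mu=
	\begin{cases}
		g&d\geq5\,,\\
		g+2\sigma^2/(\pi^2g)&d=4,\ \sigma\leq\pi g/\sqrt2\,,\\
		2\sqrt2\,\sigma/\pi&d=4,\ \sigma\geq\pi g/\sqrt2\,,
	\end{cases}
\]
and in dimension four the limit in \eqref{eq:mu-div} is $2\sqrt2\,\sigma/\pi$
for every $\sigma$. For such laws on $\Z^4$, the two expected odometers are
therefore asymptotically equal exactly when $\sigma\geq\pi g/\sqrt2$. We call
this the \textbf{frozen} regime. By comparison, \citet[Theorem~1.4]{BP} show
that on $\Z^4$ the ratio of the two is bounded for each law, and not uniformly
over laws.

\subsection{The density of active particles}

Since $S_t$ is nonincreasing, Theorem~\ref{thm:growth} improves the upper bound
on $S_t$ in \eqref{eq:known} to $o((\log t)/t)$. Outside the frozen regime we
obtain the exact decay.

\begin{theorem}[Density at criticality]\label{thm:density}
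	Assume \eqref{eq:standing}, and suppose that the support of $\eta(0)$ has a
	least element $-K$. Suppose that $d\geq5$, or that $d=4$ and
	$\sigma<\pi g/\sqrt2$. Then
	\[
		\lim_{t\to\infty}tS_t=\mu=g+\frac\kappa g\,,
	\]
	and there is $b\in\R$ such that
	\begin{equation}\label{eq:expansion}
		\E U_n(0)=\mu\log n+(K-1)g\log\log n+b+o(1)\,.
	\end{equation}
\end{theorem}

The parking model has $\sigma=K=1$, and $g>1$, so the theorem applies to it in
every dimension $d\geq4$. On $\Z^4$ we have $g\approx1.239$ and
$\mu\approx1.403$. For $d\geq5$ the proof also gives the constant term, which
for the parking model is
\[
	b=g\log\Biggl(\frac1{2g}\prod_{y\neq0}
	\Bigl(1+\frac{G(y)^2}{2g(g-G(y))}\Bigr)\Biggr)\,.
\]

\subsection{Irregular lower tails}

It is natural to expect that $S_t\asymp1/t$ for every law satisfying
\eqref{eq:standing}. This is false: in that generality the upper bound in
\eqref{eq:known} is optimal, and \eqref{eq:alpha} cannot be dropped from
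Theorem~\ref{thm:growth}.

\begin{theorem}\label{thm:counter}
	For every $d\geq4$ there is a symmetric law satisfying \eqref{eq:standing}
	for which
	\[
		\limsup_{t\to\infty}\frac{tS_t}{\log t}>0\,,
	\]
	and for which $\E U_n(0)/\log n$ does not converge.
\end{theorem}

Two cases remain open. We do not determine the order of $S_t$ in the frozen
regime, nor for regular lower tails that are unbounded. There we prove only
Theorem~\ref{thm:growth}, which leaves $S_t$ between $c/t$ and $o((\log t)/t)$.

\subsection{Outline and proof overview}

Turn the origin into a sink, and let $J_t$ count the particles it absorbs in $t$
rounds. Then $H_t(0)$ has the law of $(\eta(0)^--J_t)^+$, and $S_t=\E H_t(0)$.
The rate equation guesses that $J_t$ is Poisson with mean $m_t/g$. In
Section~\ref{sec:identity} we replace this guess by the identity
\[
	\E(1-\theta)^{J_t}=Z\,\E_Qe^{-V}\,.
\]
Here $Z$ is an explicit product of order $t^{\kappa\beta^2}$, where
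$\beta=\theta/g$. The measure $Q$ tilts the initial values and the paths
independently at each site. The variable $V$ is a nonnegative linear functional
of the unfilled holes, and its mean in the original system is $\beta m_t+o(1)$.

Because $V$ is a sum of nonnegative terms, an upper bound on
$\E(1-\theta)^{J_t}$ only requires concentration of the terms at diffusive
distance from the space--time point $(t,0)$. We prove this in
Section~\ref{sec:upper}. The lower bound requires that under $Q$ there are few
holes close to the origin. In Section~\ref{sec:near} we show this when
$\kappa\beta^2<1$: at each scale, the cost of the tilt is then too small to
compensate for the rarity of holes. Theorems~\ref{thm:growth}
and~\ref{thm:counter} follow in Section~\ref{sec:growth}.

In Section~\ref{sec:density} we take $1-\theta$ of order $1/\log t$ and describe
the system seen from an unfilled hole. This gives $S_t\asymp1/t$, and it proves
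Theorem~\ref{thm:density} when $d\geq5$, where $V$ is asymptotically
deterministic. In dimension four $V$ keeps fluctuations of order one. In
Section~\ref{sec:four} we show that every scaling limit of the holes solves a
Liouville-type heat equation driven by a Gaussian multiplicative chaos, and that
there is only one such limit.

\subsection{Related work}

\subsubsection{Annihilating systems}
When both species move at the same rate, \citet{BL} proved that the density has
order $1/t$ for $d\geq4$; see \citet{LC} for a renormalization group analysis.
The lower bound $c/t$ for unequal rates is due to \citet{CRS}, who follow the
effect of an added particle with a tracer. \citet{JJLS} give further bounds in
low dimensions and on trees. For a single species, rate equations corrected by
the escape probability $1/g$ were justified by \citet{BG} and \citet{vdBK}.

\subsubsection{Parking and the divisible sandpile}
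We use the estimates of \citet{BP} listed in Theorem~\ref{thm:BP}, and several
of their ideas. The one-particle coupling and its multiplicative consequence in
Section~\ref{sec:tracers} come from their Lemma~2.3 and the proof of their
Proposition~8.3. Their Lemma~8.2 places a sink at the origin and bounds the hole
density by $Ce^{-cm_t}$ for symmetric laws on $\{-1,0,1\}$ and $d\geq5$, and
their Section~9 tilts the initial law. The orders of $\E u_n(0)$ were found by
\citet{BPdiv}. That paper also identifies the variance $2\kappa\log n$ of
$u_n(0)$ in dimension four, and uses an irregular lower tail to rule out a
scaling limit when $d\geq5$.

\subsubsection{Multiplicative chaos}
A variational formula like \eqref{eq:mu} describes the freezing transition of
\citet{DS}. The chaos in Section~\ref{sec:four} is that of \citet{Kahane}, and
we recognize it through shifts of the underlying noise, in the spirit of
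\citet{Shamov}. A different Liouville dynamics, in two dimensions and with
space--time noise, was studied by \citet{Garban}. Our uniqueness proof adapts
the $L^1$ contraction argument for equations with monotone absorption
\citep{BS}.

\subsection{Notation}

We write $\P_y$ for the law of simple random walk from $y$, $p_s(y)$ for its
transition probabilities, and $g_t\coloneqq\sum_{s<t}p_s$. The times $T_\Lambda$
and $T_\Lambda^+$ are the first visit and the first visit after time zero to
$\Lambda$. The norm $|x|$ is Euclidean and $B_R\coloneqq\{x\in\Z^d:|x|\leq R\}$.
Lattice times that are not integers are rounded down. Constants $c$ and $C$ may
depend on $d$ and on the law of $\eta(0)$. We freely use the local central limit
theorem and the following standard estimates \citep[Chapters~2 and~4]{LL}, in
which $y'-y$ is the difference of two unit vectors:
\begin{equation}\label{eq:walk}
	p_s(y)\leq Cs^{-d/2}e^{-c|y|^2/s}\,,\qquad
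	g_s(y)\leq\frac{Ce^{-c|y|^2/s}}{(1+|y|)^{d-2}}\,,\qquad
	\sum_s|p_s(y)-p_s(y')|\leq\frac C{(1+|y|)^{d-1}}\,.
\end{equation}
In dimension four, $p_{2k}(0)=2/(\pi k)^2+O(k^{-3})$ and
$G(y)=2/(\pi|y|)^2+O(|y|^{-4})$.

\section{Known estimates and tracers}\label{sec:tracers}

We first list what we take from \citet{BP}. Parts (i) and (iv) below follow from
their Lemmas~2.5--2.7, and part (ii) is their Corollary~1.3. Part (iii) combines
their Theorem~3.4, Proposition~4.6 and the display after it, Lemma~6.1, and the
first step of the proof of Theorem~6.2.

\begin{theorem}[{\citealp{BP}}]\label{thm:BP}
	Let $d\geq4$ and assume \eqref{eq:standing}.
	\begin{enumerate}[label=\textup{(\roman*)}]
		\item $S_t=\E H_t(0)$, and $S_t$ is nonincreasing.
		\item For $t\geq2$, we have $c/t\leq S_t\leq C(\log t)/t$ and
		$m_t\leq C\log t$.
		\item Let $n\geq2$ and $r=\lceil\log(n+1)\rceil$. Then
		$\|u_n(0)\|_r\leq C\log n$, and, with $C_d$ depending only on $d$,
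		\[
			\|U_n(0)\|_r\leq C_d\bigl(\|u_n(0)\|_r+r\bigr)\,,\qquad
			0\leq m_n-\E u_n(0)\leq C_d\bigl(\sqrt{r\|U_n(0)\|_r}+r\bigr)\,.
		\]
		\item If $\eta'(0)$ is coupled with $\eta(0)$, and $S_t'$ is the density
		for its law, then $|S_t-S_t'|\leq\E|\eta(0)-\eta'(0)|$.
	\end{enumerate}
\end{theorem}

Let $\rho_t\coloneqq tS_{t/2}$, so that $c\leq\rho_t\leq C\log t$. For
$0<\delta\leq1/2$, monotonicity gives
\begin{equation}\label{eq:m-increment}
	0\leq m_t-m_{(1-\delta)t}\leq\delta\rho_t+o(1)\,.
\end{equation}
By part (iii) and Markov's inequality, there is a constant $C_0$ such that
\begin{equation}\label{eq:U-tail}
	\P\bigl(U_t(0)>C_0\log t\bigr)\leq t^{-d-4}\,.
\end{equation}

A \textbf{system} consists of a configuration $\eta$ with values in
$\Z\cup\{-\infty\}$ and, at each site, a sequence of nearest-neighbor paths
starting there. The $i$th particle of a site follows the $i$th path until it
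settles, and simultaneous arrivals are served in a fixed order of their labels.
A site with $\eta=-\infty$ is a \textbf{sink}. The \textbf{original system} has
i.i.d.\ values $\eta(x)$ and independent simple random walks as paths.

Fix a time horizon $t$. The \textbf{history} of a system consists of $\eta$ and
the parts of the paths traversed by time $t$. If the paths are independent
simple random walks, then so are their remaining parts, given the history. Up to
time $t$, a sink that absorbs $J$ particles acts like any site with at least $J$
holes. In particular, if $J_t$ is the number absorbed when the origin of the
original system is made a sink, then $J_t$ is independent of $\eta(0)$ and
\begin{equation}\label{eq:sink}
	H_t(0)=\bigl(\eta(0)^--J_t\bigr)^+\,.
\end{equation}
On $\{H_t(0)>0\}$ the two systems agree off the origin up to time $t$.

\begin{lemma}[Tracer]\label{lem:tracer}
	Raise a finite value $\eta(z)$ by one, keep all paths, and mark the new
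	system with a tilde. There is a path $Y$ with $Y_0=z$ such that, at each time
	$r\leq t$, one of the following holds:
	\begin{enumerate}[label=\textup{(\alph*)}]
		\item $\widetilde A_r=A_r$, $\widetilde H_r=H_r-\one_{Y_r}$, and
		$Y_{r+1}=Y_r$;
		\item $\widetilde A_r=A_r+\one_{Y_r}$ and $\widetilde H_r=H_r$.
	\end{enumerate}
	If the paths are independent simple random walks, then, given the history of
	the first system, $Y$ is a simple random walk with pauses at the times of
	type \textup{(a)}.
\end{lemma}

\begin{proof}
	We show by induction that the two systems have the same active particles,
	except for one extra particle in case (b), which is either new or has already
	settled in the first system. In case (a), let the first system have $h+1$
	holes at $Y_r$. If at most $h$ particles arrive there, then (a) persists.
	Otherwise one of them settles only in the first system, and becomes the extra
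	particle. In case (b), let $Y_{r+1}$ be the next position of the extra
	particle, and let there be $h$ holes and $j$ other arrivals at that site. If
	$j<h$, then all arrivals settle and we are in case (a). If $j\geq h$, then
	the extra particle either stays active or takes the hole of another arrival,
	which becomes the extra particle. Each step of $Y$ is thus a fresh step from
	a part of a path that the first system does not use.
\end{proof}

\begin{corollary}\label{cor:tracers}
	Let two systems have the same paths, and configurations
	$\eta\leq\widetilde\eta$ that agree outside a finite set $B$. Let $N$ be the
	sum over $z\in B$ of $\widetilde\eta(z)-\eta(z)$, where this term is replaced
	by $(\widetilde\eta(z)+J(z))^+$ if $z$ is a sink of the first system which
	absorbs $J(z)$ particles by time $t$. Then $U_t\leq\widetilde U_t$. Off the
	sinks of $\eta$, and for $r\leq t$, we have $\widetilde H_r\leq H_r$ and
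	$\sum_y(H_r-\widetilde H_r)(y)\leq N$. If the paths are independent simple
	random walks, independent of $(\eta,\widetilde\eta)$, then
	\begin{equation}\label{eq:multiplicative}
		\E\bigl[\widetilde H_r(y)\bigm|\widetilde\eta,\text{ first history}\bigr]
		\geq\Bigl(1-\max_{z\in B}\frac{G(y-z)}g\Bigr)^NH_r(y)\,.
	\end{equation}
\end{corollary}

\begin{proof}
	Replace each sink in $B$ by the value $\min\{\widetilde\eta(z),-J(z)\}$,
	which does not change the evolution, and apply Lemma~\ref{lem:tracer} $N$
	times. A tracer from $z$ leaves the holes at $y$ unchanged unless it visits
	$y$, and this has conditional probability at most $G(y-z)/g$.
\end{proof}

\section{The change of measure}\label{sec:identity}

We weight each path according to whether it would reach the sink if it never
settled. Conditioning on the history then leaves one factor for each hole, and
these factors combine into a linear functional of $H$. We assume
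\eqref{eq:alpha} from now on, except in the proof of Theorem~\ref{thm:counter}.

Let $\Lambda=\{0\}$ or $\Lambda=\{0,x\}$; the second case is needed only in
Lemma~\ref{lem:fixed}, and constants may depend on $x$. Make $\Lambda$ a sink,
and let $J_t$ count the particles it absorbs by time $t$. The capacity
$\Cp(\Lambda)=\sum_{v\in\Lambda}\P_v(T_\Lambda^+=\infty)$ equals $1/g$ in the
first case and $2/(g+G(x))>1/g$ in the second. For $0<\theta\leq1$, let
\[
	\beta\coloneqq\theta\Cp(\Lambda)\,,\qquad
	q_s(y)\coloneqq\P_y(T_\Lambda\leq s)\,,\qquad
	\phi_s\coloneqq1-\theta q_s\,,
\]
and let $\ell_s(y)\coloneqq\log(\phi_{s-1}(y)/\phi_s(y))$ for $y\notin\Lambda$,
with $\ell_s=0$ on $\Lambda$. Call $\theta$ \textbf{admissible} if
$\phi_\infty>e^{-\alpha}$ off $\Lambda$. When $\alpha=\infty$, every $\theta$ is
admissible. When $\alpha<\infty$ and $\Lambda=\{0\}$, the bound
$q_\infty\leq1-1/g$ off the origin makes all $\theta$ up to a value strictly
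larger than $1-e^{-\alpha}$ admissible. We only use admissible $\theta$, and all
estimates are uniform over $\theta\leq\theta_1$ for a fixed admissible
$\theta_1$.

Define a measure $Q=Q_t^\theta$ on systems with sink $\Lambda$ as follows.
Independently for each $y\notin\Lambda$, tilt the law of $\eta(y)$ by
$\phi_t(y)^{\eta(y)}$, and tilt the law of each path from $y$ by
$1-\theta\one\{T_\Lambda\leq t\}$. Let
\[
	Z\coloneqq\prod_{y\notin\Lambda}\E\,\phi_t(y)^{\eta(0)}\,,\qquad
	V\coloneqq\sum_{r<t}\sum_{y\notin\Lambda}\ell_{t-r}(y)H_r(y)\,.
\]
Only finitely many sites contribute to these expressions.

\begin{proposition}\label{prop:identity}
	For every nonnegative function $F$ of the history, with $0^0=1$,
	\begin{equation}\label{eq:identity}
		\E\bigl[(1-\theta)^{J_t}F\bigr]=Z\,\E_Q\bigl[e^{-V}F\bigr]\,.
	\end{equation}
\end{proposition}

\begin{proof}
	The tilt of a path from $y$ has normalizing constant $\phi_t(y)$. Hence the
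	density of $Q$, as a function of $\eta$ and of the paths that are assigned to
	particles, is $Z^{-1}$ times a factor $1-\theta\one\{T_\Lambda\leq t\}$ for
	each particle and a factor $\phi_t(y)^{-1}$ for each hole at
	$y\notin\Lambda$. Condition on the history. An absorbed particle contributes
	$1-\theta$, an active particle contributes $1$, and a particle that settled
	at $y\notin\Lambda$ at time $\tau$ contributes $\phi_{t-\tau}(y)$. A hole at
	$y$ filled at time $\tau\leq t$, together with its particle, therefore gives
	\[
		\frac{\phi_{t-\tau}(y)}{\phi_t(y)}=\exp\sum_{r<\tau}\ell_{t-r}(y)\,.
	\]
	An unfilled hole gives the same expression with $\tau=t$, since $\phi_0(y)=1$.
	So $Q$ has density $Z^{-1}(1-\theta)^{J_t}e^V$ on histories.
\end{proof}

\begin{lemma}\label{lem:kernels}
	For $s\geq1$ and $t\geq2$,
	\begin{equation}\label{eq:ell}
		0\leq\ell_s(y)\leq Cs^{-d/2}e^{-c|y|^2/s}\,,\qquad
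		\sum_y\ell_s(y)=\beta+O(1/s)\,,
	\end{equation}
	and $Z\leq Ct^{\kappa\beta^2}$. If $\Lambda=\{0\}$, then
	$Z\asymp t^{\kappa\beta^2}$. If in addition $\eta(0)$ is bounded below, then
	$t^{-\kappa\beta^2}Z$ has a limit $Z_*\in(0,\infty)$ as $t\to\infty$ and
	$\theta\to1$ jointly.
\end{lemma}

\begin{proof}
	Off $\Lambda$ we have $\ell_s(y)=\theta\P_y(T_\Lambda=s)(1+O(q_\infty(y)))$,
	and $\P_y(T_\Lambda=s)\leq\sum_{v\in\Lambda}p_s(y-v)$. This gives the first
	bound in \eqref{eq:ell}. Reversing time,
	\[
		\sum_{y\notin\Lambda}\P_y(T_\Lambda=s)
		=\sum_{v\in\Lambda}\P_v(T_\Lambda^+>s)=\Cp(\Lambda)+O(1/s)\,,
	\]
	and $\sum_yp_s(y)(1+|y|)^{2-d}=O(1/s)$. This gives the second.

	Since $\eta(0)$ is centered,
	\[
		\log\E\,\phi_t(y)^{\eta(0)}=\tfrac12\sigma^2\theta^2q_t(y)^2+O(q_t(y)^3)\,,
	\]
	and $\sum_yq_\infty(y)^3<\infty$. The last exit decomposition reads
	\begin{equation}\label{eq:last-exit}
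		q_t(y)=\sum_{v\in\Lambda}\sum_{j\leq t}p_j(y-v)\,\P_v(T_\Lambda^+>t-j)\,.
	\end{equation}
	As $\|p_j\|_2\leq C/(j+1)$, replacing $\P_v(T_\Lambda^+>t-j)$ by
	$\P_v(T_\Lambda^+=\infty)$ changes $q_t$ by $O((\log t)/t)$ in $\ell^2$.
	Thus $\|q_t\|_2^2\leq\Cp(\Lambda)^2\|g_{t+1}\|_2^2+o(1)$, with equality when
	$\Lambda=\{0\}$. Finally, $\|g_t\|_2^2=\sum_{i,j<t}p_{i+j}(0)$, so that
	$\frac12\sigma^2\|g_t\|_2^2-\kappa\log t$ converges. The claims about $Z$
	follow, the last one by dominated convergence of the cubic remainders.
\end{proof}

Admissibility gives
$|Q(\eta(y)=k)-\P(\eta(y)=k)|\leq Cq_t(y)e^{-c|k|}$. The ratio of the two laws
is decreasing in $k$, so their maximal coupling $(\eta^Q(y),\eta(y))$ satisfies
\begin{equation}\label{eq:coupling}
	\eta^Q(y)\leq\eta(y)\,,\qquad
	\E\bigl[e^{c(|\eta(y)|+|\eta^Q(y)|)}\one\{\eta^Q(y)\neq\eta(y)\}\bigr]
	\leq Cq_t(y)\,.
\end{equation}

\section{Concentration and the upper bound}\label{sec:upper}

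One particle changes at most one hole at any given time, and $Q$ modifies only
$O(t)$ particles. Both effects are bounded for averages of $H$ over diffusive
regions. For a finitely supported function $f$ on $\{0,\dots,t\}\times\Z^d$, let
\[
	\Phi_f\coloneqq\sum_{r,y}f(r,y)\bigl(H_r(y)-S_r\bigr)\,,\qquad
	\|f\|\coloneqq\sum_r\sup_y|f(r,y)|e^{|y|/\sqrt t}\,.
\]

\begin{lemma}\label{lem:concentration}
	Let $|\lambda|\,\|f\|\leq c$. In the original system,
	\begin{equation}\label{eq:conc-P}
		\log\E e^{\lambda\Phi_f}\leq C\lambda^2\|f\|^2t^{d/2}\,.
	\end{equation}
	If $f$ vanishes on $\Lambda$, then
	\begin{equation}\label{eq:conc-Q}
		\log\E_Qe^{\lambda\Phi_f}\leq
		C\bigl(|\lambda|\,\|f\|\,t+\lambda^2\|f\|^2t^{d/2}\bigr)\,.
	\end{equation}
\end{lemma}

\begin{proof}
	\step1 We prove \eqref{eq:conc-P}. Write $\Phi=\Phi_f$ and $a=\|f\|$. The
	variable $\Phi$ depends on the values and paths at finitely many sites. Let
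	$\Phi_z$ be its value when $\eta(z)$ is set to zero. The modified logarithmic
	Sobolev inequality \citep[Theorem~6.6]{BLM} states that
	\[
		\Ent(e^{\lambda\Phi})\leq\sum_z
		\E\bigl[e^{\lambda\Phi_z}-e^{\lambda\Phi}
		-\lambda(\Phi_z-\Phi)e^{\lambda\Phi}\bigr]\,,
	\]
	and the $z$th term is at most
	$\frac12\lambda^2\E[(\Phi-\Phi_z)^2\max\{e^{\lambda\Phi},e^{\lambda\Phi_z}\}]$.

	Condition on $\eta(z)=k$. The two systems differ by $|k|$ tracers, each of
	which changes $\Phi$ by at most $a\exp(-\min_r|Y_r|/\sqrt t)$. In particular
	$|\Phi-\Phi_z|\leq a|k|$. Given the history of the lower system, each tracer
	makes at most $t$ random walk steps from $z$, so the conditional mean of
	$(\Phi-\Phi_z)^2$ is at most $Ca^2k^2e^{-|z|/\sqrt t}$. The maximum of the two
	exponentials is at most $e^{|\lambda|a|k|}$ times the exponential of the lower
	system, which is a function of that history and is itself at most
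	$e^{|\lambda|a|k|}e^{\lambda\Phi_z}$. Since $\Phi_z$ is independent of
	$\eta(z)$, the $z$th term is at most
	\[
		C\lambda^2a^2e^{-|z|/\sqrt t}\,
		\E\bigl[\eta(0)^2e^{2|\lambda|a|\eta(0)|}\bigr]\,\E e^{\lambda\Phi_z}
		\leq C\lambda^2a^2e^{-|z|/\sqrt t}\,\E e^{\lambda\Phi}\,.
	\]
	Summing over $z$ gives
	$\Ent(e^{\lambda\Phi})\leq C\lambda^2a^2t^{d/2}\E e^{\lambda\Phi}$, and
	Herbst's argument gives \eqref{eq:conc-P}.

	\step2 We prove \eqref{eq:conc-Q}. Couple the initial values by
	\eqref{eq:coupling}. The density of a tilted path is at least one on
	$\{T_\Lambda>t\}$, so it can be coupled to equal the untilted path whenever
	the latter avoids $\Lambda$ up to time $t$. Call $y$ bad if $y\in\Lambda$, if
	$\eta^Q(y)\neq\eta(y)$, or if one of the first $\eta(y)^+$ untilted paths from
	$y$ meets $\Lambda$ by time $t$. Set every finite value at a bad site to zero,
	in both systems. No remaining particle visits $\Lambda$, so the two reduced
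	systems agree off $\Lambda$. By Lemma~\ref{lem:tracer}, the two values of
	$\Phi$ differ by at most $aN$, where $N$ is the sum of the absolute values
	that were erased. Independence, \eqref{eq:coupling} and
	$\sum_yq_t(y)\leq2(t+1)$ give $\E e^{cN}\leq e^{Ct}$. Now apply the
	Cauchy--Schwarz and Jensen inequalities and \eqref{eq:conc-P}.
\end{proof}

For $0<\delta\leq1/2$, let $V^\delta$ be the part of $V$ with $r<(1-\delta)t$,
and let $\overline V^\delta$ be the same sum with $S_r$ in place of $H_r(y)$. By
\eqref{eq:ell}, the coefficients of $V^\delta$ have norm at most
$C_\delta t^{1-d/2}$. Hence, for each fixed $\lambda$ and all large $t$,
\begin{equation}\label{eq:far}
	\overline V^\delta=\beta m_{(1-\delta)t}+o(1)\,,\qquad
	\E_Qe^{\lambda(V^\delta-\overline V^\delta)}\leq C_{\delta,\lambda}\,.
\end{equation}

\begin{proposition}\label{prop:upper}
	For $0<\delta\leq1/2$ and $t\geq2$,
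	\[
		\E(1-\theta)^{J_t}\leq C_\delta\,t^{\kappa\beta^2}
		\exp\bigl\{-\beta m_{(1-\delta)t}\bigr\}\,.
	\]
\end{proposition}

\begin{proof}
	Use $V\geq V^\delta$ in \eqref{eq:identity}, and then \eqref{eq:far} and
	Lemma~\ref{lem:kernels}.
\end{proof}

\section{Holes near the origin}\label{sec:near}

In this section $\Lambda=\{0\}$ and $\kappa(\theta_1/g)^2<1$. We bound the
number of holes in a shell under $Q$ by removing the tilt in three stages. The
tilt of the paths is cheap outside a small ball. The tilt of $\eta$ at and
beyond the scale of the shell is removed by H\"older's inequality. Everything
inside the shell amounts to a few tracers.

For $L\leq t$, let $Q_L$ be the law of the history under $Q$ when all of $B_L$
is made a sink. Let $Q_L'$ be the law with the same configuration and untilted
paths. Let $\mathcal E$ be the event that $U_t\leq C_0\log t$ on $B_t$. On
$\mathcal E$, the ball $B_L$ absorbs at most $CL^d\log t$ particles.

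\begin{lemma}\label{lem:paths}
	There is $L_0$ such that, for $L_0\leq L\leq t$ and every event $E$,
	\begin{equation}\label{eq:paths}
		Q_L(E)\leq\frac Ct+e^{CL^{-2}\log t}\,Q_L'(E)^{1/2}\,.
	\end{equation}
	If $L=\log t$, then $Q_L$ and $Q_L'$ are at total variation distance $o(1)$,
	and both give $\mathcal E$ probability $1-o(1)$.
\end{lemma}

\begin{proof}
	By \eqref{eq:coupling}, Corollary~\ref{cor:tracers} and \eqref{eq:U-tail}, we
	have $Q_L'(\mathcal E^c)\leq Ct^{-4}$. Under $Q_L$, a particle at $w$ at time
	$r$ moves to a neighbor $w'$ with probability
	$\phi_{t-r-1}(w')/(2d\phi_{t-r}(w))$. By \eqref{eq:last-exit} and
	\eqref{eq:walk}, this is $(1+O(|w|^{1-d}))/(2d)$, and it equals $1/(2d)$
	outside $B_t$. Let $\widetilde Q$ be the law in which only the first
	$C_0\log t$ departures from each site are tilted. It agrees with $Q_L$ on
	$\mathcal E$. Revealing the steps one at a time, we see that its density
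	$\mathcal R$ with respect to $Q_L'$ satisfies
	\[
		\E_{Q_L'}\mathcal R^2\leq\prod_{|w|>L}
		\bigl(1+C|w|^{2-2d}\bigr)^{C_0\log t}\leq e^{CL^{-2}\log t}\,.
	\]
	Choose $L_0$ so that the right side is at most $t^2$. The Cauchy--Schwarz
	inequality then gives
	$Q_L(\mathcal E^c)=\widetilde Q(\mathcal E^c)\leq C/t$, and also
	\eqref{eq:paths}. When $L=\log t$, the variance of $\mathcal R$ tends to zero.
\end{proof}

\begin{lemma}\label{lem:shell}
	There are $\eps>0$ and $R_0$ such that, for $R_0\leq R\leq\sqrt t$ and
	$x=R^2/t$,
	\[
		Q\Bigl(\sum_{R\leq|y|<2R}|y|^{2-d}H_{t/2}(y)>\rho_tx^\eps\Bigr)
		\leq Cx^\eps\,.
	\]
\end{lemma}

\begin{proof}
	Let $W$ be the sum, let $E$ be the event in question, and let $L=R^{1/(2d)}$.
	Corollary~\ref{cor:tracers} gives $Q(E)\leq Q_L(E)$. Let $Q_L''$ be obtained
	from $Q_L'$ by removing the tilt of $\eta$ outside $B_{R/2}$.

	\step1 We prove that
	\begin{equation}\label{eq:inner}
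		Q_L''(E)\leq Cx^{1-\eps}e^{CR^{-1}\log t}\,.
	\end{equation}
	Couple $Q_L''$ below the original system using \eqref{eq:coupling}, and let
	$N$ be as in Corollary~\ref{cor:tracers}, with $B=B_{R/2}$. The contribution
	$N_1$ of the sites outside $B_L$ satisfies $\E e^{cN_1}\leq e^{CR^2}$, since
	$\sum_{z\in B}q_t(z)\leq CR^2$. The contribution of $B_L$ is at most the number
	of particles it absorbs plus $\sum_{z\in B_L}\eta(z)^+$. As in
	Lemma~\ref{lem:paths}, $Q_L''(\mathcal E^c)\leq Ct^{-4}$. Hence
	$N\leq N_0\coloneqq C(R^2+L^d\log t)$ outside an event of probability
	$Ct^{-4}$. For $z\in B$ and $|y|\geq R$ we have $G(y-z)/g\leq CR^{2-d}$, so
	\eqref{eq:multiplicative} gives
	\[
		\E_{Q_L''}\bigl[W\one\{N\leq N_0\}\bigr]
		\leq e^{CN_0R^{2-d}}\,\E W\leq Ce^{CR^{-1}\log t}\,R^2S_{t/2}\,.
	\]
	Since $R^2S_{t/2}=\rho_tx$ and $x\geq1/t$, Markov's inequality gives
	\eqref{eq:inner}.

	\step2 We restore the remaining tilts. Let $D$ be the density of $Q_L'$ with
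	respect to $Q_L''$, and fix $p>1$ with $p\kappa(\theta_1/g)^2<1$. The expansion
	used in Lemma~\ref{lem:kernels} gives
	\[
		\log\E_{Q_L''}D^p=\frac{p(p-1)\sigma^2\theta^2}2\sum_{|z|>R/2}q_t(z)^2+O(1)
		\leq p(p-1)\kappa\beta^2\log(1/x)+C\,.
	\]
	For the inequality we used $q_t\leq G/g$ and the asymptotics of $G$ on
	$B_{\sqrt t}$, and \eqref{eq:walk} outside it. By H\"older's inequality and
	\eqref{eq:inner},
	\[
		Q_L'(E)\leq Cx^{(1-1/p)(1-\eps-p\kappa\beta^2)}e^{CR^{-1}\log t}\,.
	\]
	Choose $\eps$ so small that the exponent of $x$ is at least $4\eps$. Then
	\eqref{eq:paths} gives
	\[
		Q(E)\leq C/t+Cx^{2\eps}\exp\bigl\{CR^{-1/d}\log t\bigr\}\,.
	\]
	The exponential is bounded if $R\geq t^{1/4}$. If $R_0\leq R\leq t^{1/4}$ and
	$R_0$ is large, then it is at most $t^{\eps/2}\leq x^{-\eps}$.
\end{proof}

\begin{proposition}\label{prop:near}
	There is $\eps>0$ such that, for $0<\delta\leq1/2$ and all large $t$,
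	\begin{equation}\label{eq:near}
		Q\Bigl(V-V^\delta>C\delta^\eps\rho_t+C\sum_{0<|y|<R_0}H_{t/2}(y)\Bigr)
		\leq C\delta^\eps\,.
	\end{equation}
	Consequently, for every $\tau>0$,
	\begin{equation}\label{eq:V-upper}
		Q\bigl(V>\beta m_t+\tau\log t\bigr)\longrightarrow0\,.
	\end{equation}
\end{proposition}

\begin{proof}
	Holes never reappear, and $\sum_{s\leq\delta t}\ell_s\leq Cq_{\delta t}$.
	Therefore
	\[
		V-V^\delta\leq C\sum_{y\neq0}q_{\delta t}(y)H_{t/2}(y)\,.
	\]
	Sum Lemma~\ref{lem:shell} over the dyadic shells with
	$R_0\leq R\leq\delta^{1/4}\sqrt t$. This bounds the terms with
	$R_0\leq|y|\leq\delta^{1/4}\sqrt t$ as required, after halving $\eps$. By
	\eqref{eq:walk}, the coefficients of the terms with $|y|>\delta^{1/4}\sqrt t$
	have norm at most $C\delta t^{1-d/2}$ and sum at most $C\delta t$. By
	\eqref{eq:conc-Q} and Jensen's inequality, these terms have total $Q$-mean at
	most $C\delta\rho_t$. Markov's inequality completes the proof of
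	\eqref{eq:near}.

	For \eqref{eq:V-upper}, recall that $\rho_t\leq C\log t$. The variables
	$V^\delta-\overline V^\delta$ and $\sum_{0<|y|<R_0}\eta(y)^-$ are tight under
	$Q$, by \eqref{eq:far} and \eqref{eq:coupling}. So the upper limit of the
	probability in \eqref{eq:V-upper} is at most $C\delta^\eps$ for all small
	$\delta$.
\end{proof}

\section{Growth of the expected odometer}\label{sec:growth}

Let $\Lambda=\{0\}$, so that $\beta=\theta/g$. Proposition~\ref{prop:upper} and
\eqref{eq:m-increment}, with $\delta\downarrow0$, show that every admissible
$\theta$ satisfies
\begin{equation}\label{eq:generating}
	\log\E(1-\theta)^{J_t}\leq\kappa\beta^2\log t-\beta m_t+o(\log t)\,.
\end{equation}
If $\kappa\beta^2<1$, then equality holds, by \eqref{eq:identity},
Lemma~\ref{lem:kernels} and \eqref{eq:V-upper}. To obtain $\mu$ we compare this
with $S_t=t^{-1+o(1)}$.

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
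	Let $\beta_*=(1-e^{-\alpha})/g$.

	\step1 We prove the upper bound in \eqref{eq:mu}. If $\beta<\beta_*$, then
	$\E(\eta(0)^--j)^+\leq C(1-\theta)^j$ for all $j\geq0$. By \eqref{eq:sink},
	we get $c/t\leq S_t\leq C\E(1-\theta)^{J_t}$. Now \eqref{eq:generating} gives
	$\limsup m_t/\log t\leq1/\beta+\kappa\beta$.

	\step2 We prove the lower bound when $\kappa\beta_*^2<1$. In this case
	$\mu=1/\beta_*+\kappa\beta_*$. If $\alpha=\infty$, take $\theta=1$. Otherwise
	take an admissible $\theta$ slightly larger than $1-e^{-\alpha}$, with
	$\kappa\beta^2<1$. In both cases $\P(\eta(0)^->j)\geq c(1-\theta)^j$ for all
	$j\geq0$, so that
	\[
		c\,\E(1-\theta)^{J_t}\leq S_t\leq C(\log t)/t\,.
	\]
	Equality in \eqref{eq:generating} gives
	$\liminf m_t/\log t\geq1/\beta+\kappa\beta$, and $\beta$ can be taken
	arbitrarily close to $\beta_*$.

	\step3 We prove the lower bound when $\kappa\beta_*^2\geq1$. In this case
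	$\mu=2\sqrt\kappa$. Let $\beta<\beta'<\kappa^{-1/2}$. The left side of
	\eqref{eq:generating} is nonincreasing in $\theta$, and equality holds at both
	$\beta$ and $\beta'$. Subtracting,
	\[
		(\beta'-\beta)m_t\geq\kappa(\beta'^2-\beta^2)\log t-o(\log t)\,.
	\]
	Hence $\liminf m_t/\log t\geq\kappa(\beta+\beta')$. Let both parameters
	increase to $\kappa^{-1/2}$.

	\step4 We prove \eqref{eq:mu-div}. For an integer $k\geq1$, let $m_n^{(k)}$
	and $\mu^{(k)}$ refer to the configuration $k\eta$. Its divisible odometer is
	$ku_n$, and its parameters are $\alpha/k$ and $k^2\kappa$. By
	Theorem~\ref{thm:BP}(iii),
	\[
		0\leq m_n^{(k)}-k\,\E u_n(0)\leq C\sqrt k\log n\,,
	\]
	with $C$ independent of $k$. So every limit point of $\E u_n(0)/\log n$ is
	within $C/\sqrt k$ of
	\[
		\frac{\mu^{(k)}}k=\inf\Bigl\{\frac1\beta+\kappa\beta:
		0<\beta\leq\frac{k(1-e^{-\alpha/k})}g\Bigr\}\,.
	\]
	Let $k\to\infty$.
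\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
	Every bounded critical law with $\sigma^2\leq2$ has $\mu<g+1$. Let
	$a=1/(8(g+1))$. For integers $k_1<k_2<\cdots$ to be chosen, let $\eta(0)$ take
	each of the values $\pm k_j$ with probability $\pi_j\coloneqq e^{-ak_j}$, and
	split the remaining mass equally between $\pm1$. Take $k_1$ so large that
	$\sum_{k\geq k_1}2k^2e^{-ak}\leq1$. Let $\eta^j$ be obtained by replacing each
	value of modulus at least $k_j$ by its sign. Its law is bounded, has variance
	at most two, and depends only on $k_1,\dots,k_{j-1}$. By
	Theorem~\ref{thm:growth}, we can choose $k_j$ so large that the expected
	odometer of $\eta^j$ at time $t_j\coloneqq\lfloor1/(16\pi_j)\rfloor$ is at most
	$(g+1)\log t_j\leq k_j/8$, and that $k_j\pi_j\leq k_{j-1}\pi_{j-1}/2$ when
	$j\geq2$.

	Then $\E|\eta(0)-\eta^j(0)|\leq4k_j\pi_j$, and Theorem~\ref{thm:BP}(iv) gives
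	$m_{t_j}\leq k_j/8+k_j/4\leq k_j/2$. The mean $\E J_t$ is the expected
	odometer at a neighbor of the sink, so $\E J_t\leq m_t$ by
	Corollary~\ref{cor:tracers}. By \eqref{eq:sink},
	\[
		t_jS_{t_j}\geq t_j\pi_j\bigl(k_j-\E J_{t_j}\bigr)\geq ck_j\geq c\log t_j\,.
	\]
	If $m_t/\log t$ converged, then we would have
	$tS_t\leq2(m_t-m_{t/2})=o(\log t)$.
\end{proof}

\section{The system seen from a hole}\label{sec:density}

For the rest of the paper we assume the hypotheses of
Theorem~\ref{thm:density}. Thus $\gamma\coloneqq1-\kappa/g^2$ is positive,
$\mu=g+\kappa/g$, and Section~\ref{sec:near} applies with $\theta_1=1$. Let
\begin{equation}\label{eq:Xi}
	\Xi_t\coloneqq c_*(\log t)^{K-1}t^{\mu/g}e^{-m_t/g}\,,\qquad
	c_*\coloneqq\P(\eta(0)=-K)\,Z_*\frac{\gamma^{K-1}}{(K-1)!}\,.
\end{equation}
It suffices to show that $\Xi_t$ has a limit in $(0,\infty)$. Indeed, this is
the expansion \eqref{eq:expansion}. It gives
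$m_{\lambda t}-m_t\to\mu\log\lambda$ for every $\lambda>0$, and the monotonicity
of $S_t$ then gives $tS_t\to\mu$ on letting $\lambda\to1$ from both sides.

In this section we relate $\Xi_t$ to $tS_t$. To isolate the event
$\{J_t=K-1\}$, we use the parameter
\begin{equation}\label{eq:theta}
	\theta=1-\zeta/\log t\,,
\end{equation}
where $\zeta\geq0$ is fixed. We write $Q$ for the corresponding measure with
$\Lambda=\{0\}$, and $Q^1$ when $\zeta=0$.

\begin{lemma}\label{lem:fixed}
	For every fixed $y\neq0$, we have $Q(H_{t/2}(y)>0)\to0$.
\end{lemma}

\begin{proof}
	The function $b\mapsto\kappa b^2-\mu b$ equals $-1$ at $b=1/g$, and its
	derivative there is $-g\gamma<0$. Since $\Cp(\{0,y\})>1/g$, there is
	$\theta'<1$ such that $\beta'=\theta'\Cp(\{0,y\})$ satisfies
	$\kappa\beta'^2-\mu\beta'=-1-2\tau$ with $\tau>0$. Let $J'$ be the number of
	particles absorbed by time $t/2$ when both $0$ and $y$ are sinks. On
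	$\{H_{t/2}(y)>0\}$ we have $J'\leq J_t+K$. Proposition~\ref{prop:upper} and
	Theorem~\ref{thm:growth} therefore give, for large $t$,
	\[
		\E\bigl[(1-\theta)^{J_t}\one\{H_{t/2}(y)>0\}\bigr]
		\leq C\,\E(1-\theta')^{J'}\leq t^{-1-2\tau+o(1)}\,.
	\]
	Also $Z^{-1}e^{\beta m_t}=t^{1+o(1)}$. By \eqref{eq:identity}, the event
	$\{H_{t/2}(y)>0,\ V\leq\beta m_t+\tau\log t\}$ has $Q$-probability at most
	$t^{-\tau+o(1)}$. We conclude by \eqref{eq:V-upper}.
\end{proof}

Record $\eta$ and $H$ as zero on sinks, and define the distance between two
systems to be
\[
	\sum_z|\eta(z)-\eta'(z)|+\max_{r\leq t}\sum_y|H_r(y)-H_r'(y)|\,.
\]
Call a function $F$ of $(\eta,H_0,\dots,H_t)$ \textbf{$A$-regular} if it takes
values in $[0,1]$ and is $(A/t)$-Lipschitz for this distance. For a finitely
supported $h:\Z^d\to[0,\infty)$, let $\E_h$ refer to the original system with
the law of each $\eta(z)$ tilted by $e^{-h(z)\eta(z)}$.

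\begin{lemma}\label{lem:transfer}
	Uniformly over $0\leq h\leq1$ and $A$-regular $F$,
	\[
		|\E_QF-\E_hF|\leq CA\,t^{-1}\|h-\theta q_t\|_1+o(1)\,.
	\]
	In particular, $\E_QF=\E_{Q^1}F+o(1)$.
\end{lemma}

\begin{proof}
	Let $L=\log t$, and let $u=-\log\phi_t$ off the origin, with $u(0)=0$. By
	Corollary~\ref{cor:tracers} and Lemma~\ref{lem:paths}, with probability
	$1-o(1)$ making $B_L$ a sink moves the system by at most $CL^d\log t=o(t)$.
	This holds both under $Q$ and under $\E_u$. The two resulting laws are $Q_L$
	and $Q_L'$, which are close in total variation. Hence $\E_QF=\E_uF+o(1)$.

	At a site $z$, the laws tilted by $u(z)$ and by $h(z)$ are stochastically
	ordered, and their means differ by at most $C|u(z)-h(z)|$. By
	Lemma~\ref{lem:tracer}, the two systems can be coupled at expected distance
	$C\|u-h\|_1$. Finally $\|u-\theta q_t\|_1\leq C\|q_t\|_2^2=O(\log t)$. For the
	last assertion take $h=q_t$ and use $\|q_t\|_1\leq t+1$.
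\end{proof}

The centered potential of the holes at the origin, cut off at time
$(1-\delta)t$, is
\[
	X_t^\delta\coloneqq\frac1g\sum_{r<(1-\delta)t}\sum_yp_{t-r}(y)
	\bigl(H_r(y)-S_r\bigr)\,.
\]
Its coefficients have norm at most $C_\delta t^{1-d/2}$.

\begin{proposition}\label{prop:palm}
	Let $\bar\rho,\tau>0$. There is $\delta_0>0$ such that the following holds for
	every $\delta\leq\delta_0$ and every $A$. For all large $t$ with
	$\rho_t\leq\bar\rho$, and all $A$-regular $F$,
	\[
		\Bigl|\frac t{\Xi_t}\,\E\bigl[H_t(0)e^{X_t^\delta}F\bigr]-\E_{Q^1}F\Bigr|
		\leq\tau\,.
	\]
\end{proposition}

\begin{proof}
	All limits are taken along times with $\rho_t\leq\bar\rho$, and constants may
	depend on $\bar\rho$. Let $\Delta\coloneqq V-\beta m_t-X_t^\delta$.

	\step1 We prove that, with $C$ independent of $\zeta$ and $\delta$,
	\begin{equation}\label{eq:Delta}
		\limsup_{t\to\infty}\E_Q|e^{-\Delta}-1|\leq C\delta^\eps\,.
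	\end{equation}
	Write
	\[
		\Delta=(V-V^\delta)+(\overline V^\delta-\beta m_t)
		+(V^\delta-\overline V^\delta-X_t^\delta)\,.
	\]
	The first term is nonnegative. By \eqref{eq:near} and Lemma~\ref{lem:fixed},
	it is at most $C\delta^\eps$ with probability $1-C\delta^\eps-o(1)$. The second
	term is deterministic, and has modulus at most $C\delta+o(1)$ by
	\eqref{eq:m-increment} and \eqref{eq:far}. It remains to show that every
	exponential moment of the third term tends to one.

	Let $f_k\coloneqq\P_0(T_0^+=k)$. These numbers vanish for odd $k$, are at most
	$Ck^{-d/2}$, and sum to $1-1/g$. The renewal equation gives, for $y\neq0$,
	\[
		\P_y(T_0=s)=p_s(y)-\sum_{k\leq s}f_kp_{s-k}(y)\,.
	\]
	By the local central limit theorem, the terms with $k\leq s/2$ sum to
	$(1-1/g)p_s(y)+o(s^{-d/2})$, uniformly in $y$. The other terms sum to at most
	$Cs^{-d/2}G(y)$. Hence $\ell_s(y)-p_s(y)/g=o(t^{-d/2})$, uniformly for
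	$\delta t\leq s\leq t$ and $|y|>\log t$. Together with the Gaussian bounds,
	this shows that the coefficients of the third term with $|y|>\log t$ have norm
	$o(t^{1-d/2})$, and \eqref{eq:conc-Q} applies. Since $H\leq K$, the sites with
	$|y|\leq\log t$ contribute at most $C_\delta(\log t)^d/t$. This proves
	\eqref{eq:Delta}.

	\step2 We extract coefficients. By Lemma~\ref{lem:kernels},
	Theorem~\ref{thm:growth} and \eqref{eq:theta},
	\[
		Ze^{-\beta m_t}=(1+o(1))\,e^{\zeta(\mu/g-2\kappa/g^2)}z_t
		=(1+o(1))\,e^{\gamma\zeta}z_t\,,\qquad
		z_t\coloneqq Z_*t^{\kappa/g^2}e^{-m_t/g}\,.
	\]
	In the system with a sink at the origin, let
	$a_k\coloneqq\E[\one\{J_t=k\}e^{X_t^\delta}F]/(z_t(\log t)^k)$. Then
	\eqref{eq:identity} gives
	\[
		\sum_ka_k\zeta^k=(1+o(1))\,e^{\gamma\zeta}\,\E_Q\bigl[e^{-\Delta}F\bigr]\,.
	\]
	By \eqref{eq:Delta} and Lemma~\ref{lem:transfer}, for each $\zeta\geq0$,
	\[
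		\limsup_{t\to\infty}\,\sup_F\Bigl|\sum_ka_k\zeta^k
		-e^{\gamma\zeta}\E_{Q^1}F\Bigr|\leq C\delta^\eps e^{\gamma\zeta}\,.
	\]
	If power series with nonnegative coefficients converge at every positive
	rational, then their coefficients converge, by Vitali's theorem. Arguing by
	contradiction along a sequence with $\delta\to0$, we obtain, for each $k$,
	\begin{equation}\label{eq:coefficients}
		\lim_{\delta\to0}\,\sup_A\,\limsup_{t\to\infty}\,\sup_F
		\Bigl|a_k-\frac{\gamma^k}{k!}\E_{Q^1}F\Bigr|=0\,.
	\end{equation}

	\step3 We return to the original system. On $\{H_t(0)>0\}$ it is at distance
	at most $2K$ from the system with a sink, so $F$ and $X_t^\delta$ change by
	$o(1)$. By \eqref{eq:sink}, and by \eqref{eq:coefficients} applied to the
	function $1$ to bound the errors,
	\[
		\E\bigl[H_t(0)e^{X_t^\delta}F\bigr]
		=z_t\sum_{k<K}\E(\eta(0)^--k)^+\,(\log t)^k\bigl(a_k+o(1)\bigr)\,.
	\]
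	The term $k=K-1$ dominates, and $\E(\eta(0)^--K+1)^+=\P(\eta(0)=-K)$. Compare
	with \eqref{eq:Xi} and use \eqref{eq:coefficients}.
\end{proof}

Proposition~\ref{prop:palm} needs a bound on $\rho_t$. Such a bound holds
automatically whenever $\Xi_t$ reaches a new maximum, and this is enough.

\begin{proposition}\label{prop:bounded}
	We have $\Xi_t\asymp1$ and $S_t\asymp1/t$.
\end{proposition}

\begin{proof}
	By \eqref{eq:sink}, $H_t(0)\leq K(\log t)^{K-1-J_t}$ for $t\geq3$.
	Proposition~\ref{prop:upper}, with $\zeta=1$ and $\delta=1/2$, gives
	$tS_t\leq C\Xi_{t/2}$. Since $tS_t\geq c$, it remains to bound $\Xi_t$ above.

	Suppose that $\Xi_t$ is unbounded, and consider a sequence of times at which
	it reaches a new maximum. At these times $\Xi_t\geq\Xi_{t/4}$, so
	$m_t-m_{t/4}\leq C$. By monotonicity of $S$, this gives $\rho_t\leq\bar\rho$
	for a constant $\bar\rho$. Fix $\delta$ as in Proposition~\ref{prop:palm} with
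	$\tau=1/4$, and let $F=\min\{1,e^{M-X_t^\delta}\}$. This function is
	$C_\delta$-regular, and $\E_{Q^1}F\geq3/4$ for a large constant $M$, by
	\eqref{eq:conc-Q}. Thus $\Xi_t/2\leq e^MtS_t\leq e^M\bar\rho$ along the
	sequence, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density} when $d\geq5$]
	By \eqref{eq:conc-P}, $\E\exp\{\pm t^{1/4}X_t^\delta\}\leq C_\delta$ for large
	$t$. Since $c/t\leq\E H_t(0)$ and $H_t(0)\leq K$, it follows that
	$\E[H_t(0)e^{X_t^\delta}]\sim S_t$. Proposition~\ref{prop:palm} with $F=1$
	gives $tS_t\sim\Xi_t$. As $\mu=g$,
	\[
		e^{m_{t+1}/g}-e^{m_t/g}\sim\frac{S_t}g\,e^{m_t/g}
		\sim\frac{c_*}g(\log t)^{K-1}\,.
	\]
	Summing gives $e^{m_t/g}\sim(c_*/g)\,t(\log t)^{K-1}$. Hence $\Xi_t\to g$, and
	$b=g\log(c_*/g)$.
\end{proof}

\section{Dimension four}\label{sec:four}

Let $d=4$. We prove that $\Xi_t$ converges by showing that the holes have only
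one scaling limit. Proposition~\ref{prop:palm} turns into an equation for each
subsequential limit. The equation is dissipative, and because the density of
holes is not integrable at time zero, two solutions with the same noise must
coincide.

\subsection{Limit points}

For real $n\geq1$ and $t>0$, let
\[
	\xi^n\coloneqq\frac1n\sum_z\eta(z)\delta_{z/\sqrt n}\,,\qquad
	\cH_t^n\coloneqq\frac1n\sum_yH_{nt}(y)\delta_{y/\sqrt n}\,,\qquad
	\Xi^n(t)\coloneqq\Xi_{nt}\,.
\]
We view $\xi^n$ in $H^{-3}_{\rm loc}(\R^4)$, the measure $\cH_t^n(dx)\,dt$ in
the vague topology on $(0,\infty)\times\R^4$, and $\Xi^n$ in the locally uniform
topology. By Proposition~\ref{prop:bounded}, these triples are tight as
$n\to\infty$. Call a subsequential limit in law $(\xi,\cH,\Xi)$ a
\textbf{limit point}. The set of limit points is compact, and it is invariant
under the rescalings induced by $n\mapsto\lambda n$.

In a limit point, $\xi$ is white noise of variance $\sigma^2$, the pair
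$(\xi,\cH)$ is stationary in space, and $\cH=\cH_t(dx)\,dt$ with $\cH_t$
nonincreasing in $t$. By \eqref{eq:conc-P}, the local masses of $\cH^n_t$ have
bounded exponential moments. Therefore $\E\cH_t=s(t)\,dx$, where
\begin{equation}\label{eq:s}
	\frac ct\leq s(t)\leq\frac Ct\,,\qquad c\leq\Xi(t)\leq C\,,\qquad
	\frac d{dt}\log\Xi(t)=\frac{\mu/t-s(t)}g\quad\text{a.e.}
\end{equation}
Call $t$ \textbf{good} if $s$ is continuous at $t$. At a good time,
$r\mapsto\cH_r$ is almost surely continuous, and $\cH_t^n\to\cH_t$ jointly with
the triple.

Let $k_t(x)\coloneqq(2/(\pi t))^2e^{-2|x|^2/t}$ be the heat kernel of
$\Delta/8$. For $0<a<b<t$, let
\[
	X_t^{[a,b]}\coloneqq\frac1g\int_a^bk_{t-r}*\bigl(\cH_r-s(r)\bigr)\,dr\,.
\]
This is the locally uniform limit of the corresponding lattice sums, by the
local central limit theorem. The parity of the walk averages out because $H_r$
is monotone in $r$.

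We need two bounds on the lattice sums, which pass to the limit. First, when
$b\leq t/2$, \eqref{eq:conc-P} bounds the $L^2$ norm at a point by $Cb/t$,
uniformly in $a\geq0$. Second, when $b\leq(1-\delta)t$, we can factor
$p_{\delta nt/2}$ out of every kernel in the sum. The supremum over a compact
set is then at most a constant times an average, with weights proportional to
$e^{-|z|/\sqrt n}$, of the moduli of sums of the same type. By Jensen's
inequality and \eqref{eq:conc-P}, local suprema have bounded exponential
moments, and for fixed $t$ their mean is $O(b)$ as $b\to0$.

We may thus let $a\to0$ along powers of two, almost surely and locally
uniformly. The field $X_t^\delta\coloneqq X_t^{[0,(1-\delta)t]}$ is continuous
in space, and it is the locally uniform limit of the translates of the lattice
variable $X_{nt}^\delta$. Up to a deterministic term that tends to zero,
$X_t^\delta$ increases as $\delta\downarrow0$. Its limit $X_t$ takes values in
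$(-\infty,\infty]$, and
\begin{equation}\label{eq:X-bounds}
	\E X_t(0)=0\,,\qquad \E|X_t(0)|\leq C\,,\qquad
	\E|X_t^{[0,bt]}(0)|\leq Cb\quad(b\leq1/2)\,.
\end{equation}

\begin{lemma}\label{lem:liouville}
	For each $t>0$ there is a random measure $M_t$ with mean $dx$, which is a
	function of $\xi$ alone, such that every limit point for which $t$ is good
	satisfies
	\begin{equation}\label{eq:liouville}
		t\,e^{X_t}\cH_t=\Xi(t)M_t\qquad\text{almost surely.}
	\end{equation}
\end{lemma}

\begin{proof}
	\step1 We construct $M_t$. Let $\mathfrak g\coloneqq g^{-1}\int_0^tk_r\,dr$,
	and take nonnegative $\mathfrak h_j\in C_c^\infty(\R^4)$ increasing to
	$\mathfrak g$. For a nonnegative $f\in C_c(\R^4)$, let
	\[
		M^j(f)\coloneqq\int f(x)\exp\Bigl\{-\xi\bigl(\mathfrak h_j(\cdot-x)\bigr)
		-\tfrac12\sigma^2\|\mathfrak h_j\|_2^2\Bigr\}\,dx\,.
	\]
	As $i,j\to\infty$, the moment $\E[M^i(f)M^j(f)]$ increases to
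	\[
		\iint f(x)f(x')\exp\bigl\{\sigma^2(\mathfrak g*\mathfrak g)(x-x')\bigr\}
		\,dx\,dx'\,.
	\]
	This is finite, because
	\[
		\sigma^2(\mathfrak g*\mathfrak g)(x)
		\leq\frac{\sigma^2}{g^2}\int_0^{2t}rk_r(x)\,dr
		\leq\frac{4\kappa}{g^2}\log^+\frac1{|x|}+C_t
	\]
	and $4\kappa/g^2<4$. So $M^j(f)$ converges in $L^2$, and the limits define
	$M_t$.

	\step2 We prove \eqref{eq:liouville}. Let $F$ be a Lipschitz function, with
	values in $[0,1]$, of finitely many smooth compactly supported linear
	statistics of $\xi$ and of $\cH$ restricted to the times in $(0,t)$. Its lattice
	version and all translates of it are $A$-regular at time $nt$, for some fixed
	$A$. Let $h(z)=n^{-1}\mathfrak h_j(z/\sqrt n)$. By \eqref{eq:last-exit} and the
	local central limit theorem,
	$n^{-1}\|h-q_{nt}\|_1\to\|\mathfrak h_j-\mathfrak g\|_{L^1}$.

	Fix $\tau>0$ and a small $\delta$. Apply Proposition~\ref{prop:palm} and
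	Lemma~\ref{lem:transfer} at time $nt$, translated to each site $z$, and sum
	with weights $n^{-2}f(z/\sqrt n)$. All the variables involved are uniformly
	integrable, by the exponential moment bounds above. Letting $n\to\infty$ gives
	\[
		\Bigl|\frac t{\Xi(t)}\E\Bigl[F\int fe^{X_t^\delta}d\cH_t\Bigr]
		-\E\bigl[FM^j(f)\bigr]\Bigr|
		\leq\Bigl(\tau+\frac{CA}t\|\mathfrak h_j-\mathfrak g\|_{L^1}\Bigr)\int f\,.
	\]
	Let $j\to\infty$, then $\delta\downarrow0$ by monotone convergence, and then
	$\tau\downarrow0$. We obtain
	\[
		t\,\E\Bigl[F\int fe^{X_t}d\cH_t\Bigr]=\Xi(t)\,\E\bigl[FM_t(f)\bigr]\,.
	\]
	Since $t$ is good, both $\int fe^{X_t}d\cH_t$ and $M_t(f)$ are measurable with
	respect to the $\sigma$-field generated by the functions $F$. This proves
	\eqref{eq:liouville}.
\end{proof}

\subsection{Uniqueness}

Take two limit points, marked with superscripts $1$ and $2$. Couple them to have
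the same $\xi$ and to be conditionally independent given $\xi$. This coupling is
stationary in space. Let
\[
	D_t\coloneqq\bigl(X_t^1-\log\Xi^1(t)\bigr)-\bigl(X_t^2-\log\Xi^2(t)\bigr)\,,
	\qquad\nu_t\coloneqq\cH_t^1-\cH_t^2\,.
\]
By \eqref{eq:s} and \eqref{eq:X-bounds}, we have $\E|D_t(0)|\leq C$ for all $t$,
and
\begin{equation}\label{eq:duhamel}
	D_t=k_{t-t_1}*D_{t_1}+\frac1g\int_{t_1}^tk_{t-r}*\nu_r\,dr\qquad(t>t_1)\,.
\end{equation}
At a time that is good for both limit points, \eqref{eq:liouville} shows that
$\cH_t^1$ and $\cH_t^2$ are equivalent, that $X_t^1$ and $X_t^2$ are finite
almost everywhere for these measures, and that
\begin{equation}\label{eq:sign}
	\cH_t^2=e^{D_t}\cH_t^1\,.
\end{equation}
Let $\Psi\coloneqq\log\cosh$ and $\square\coloneqq[0,1]^4$.

\begin{lemma}\label{lem:dissipation}
	For $0<t_1<t_2$,
	\[
		\E\Psi(D_{t_2}(0))+\frac1g\int_{t_1}^{t_2}
		\E\int_\square\tanh|D_t|\,d|\nu_t|\,dt\leq\E\Psi(D_{t_1}(0))\,.
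	\]
\end{lemma}

\begin{proof}
	\step1 We prove that, at a time $t$ that is good for both limit points, almost
	surely
	\begin{equation}\label{eq:lebesgue}
		\lim_{a\downarrow0}\bigl(k_a*|D_t-D_t(x)|\bigr)(x)=0
		\qquad\text{for $(\cH_t^1+\cH_t^2)$-almost every }x\,.
	\end{equation}
	Since the two measures are equivalent, it is enough to prove this for one
	limit point, with $X_t$ in place of $D_t$. Fix a good time $t'<t$. We have
	$X_{t'}(x)<\infty$ for $\cH_{t'}$-almost every $x$, hence for $\cH_t$-almost
	every $x$. At such a point, monotonicity of $\cH$ in time shows that
	$I(v)\coloneqq\int_0^v(k_r*\cH_{t'})(x)\,dr$ is finite for small $v$, and so
	$I(v)\to0$ as $v\to0$. Let $(1-\delta)t\geq t'$. Up to an additive constant,
	$X_t$ is the sum of $X_t^\delta$ and the nonnegative function
	\[
		Y\coloneqq\frac1g\int_{(1-\delta)t}^tk_{t-r}*\cH_r\,dr\,.
	\]
	Both $Y(x)$ and $(k_a*Y)(x)$ are at most $I(\delta t+a)/g$. The field
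	$X_t^\delta$ is continuous, and it is integrable against $e^{-|z|}dz$ by
	stationarity, so its contribution to \eqref{eq:lebesgue} vanishes as
	$a\downarrow0$. Let $a\downarrow0$ and then $\delta\downarrow0$.

	\step2 We mollify. By \eqref{eq:duhamel}, the field $D^a_t\coloneqq k_a*D_t$
	satisfies
	\[
		\partial_tD_t^a=\tfrac18\Delta D_t^a+g^{-1}k_a*\nu_t\,,
	\]
	and every term is integrable. For $v>0$, convexity, Jensen's inequality and
	stationarity give
	\[
		\E\bigl[\Psi'(D_t^a)(k_v*D_t^a-D_t^a)\bigr]
		\leq\E\Psi(k_v*D_t^a)-\E\Psi(D_t^a)\leq0\,,
	\]
	where all fields are evaluated at the origin. Dividing by $v$ and letting
	$v\downarrow0$ gives $\E[\Psi'(D_t^a)\Delta D_t^a]\leq0$. Using stationarity
	once more to move the convolution off $\nu_t$, we find
	\[
		\E\Psi(D^a_{t_2}(0))-\E\Psi(D^a_{t_1}(0))
		\leq\frac1g\int_{t_1}^{t_2}\E\int_\square k_a*\tanh(D_t^a)\,d\nu_t\,dt\,.
	\]
	Let $a\downarrow0$. On the left, $D_t^a(0)\to D_t(0)$ in $L^1$. On the right,
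	the integrand is bounded by one, and at $x$ it differs from $\tanh D_t(x)$ by
	at most $(k_{2a}*|D_t-D_t(x)|)(x)$. So \eqref{eq:lebesgue} and dominated
	convergence apply. By \eqref{eq:sign}, $\nu_t$ and $D_t$ have opposite signs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density} when $d=4$]
	\step1 We prove that, for every $0<b<1$,
	\begin{equation}\label{eq:nu-small}
		\lim_{t\downarrow0}\int_{bt}^{t/b}\E|\nu_r|(\square)\,dr=0\,.
	\end{equation}
	Since $\E\Psi(D_t(0))\leq\E|D_t(0)|\leq C$, the integral in
	Lemma~\ref{lem:dissipation} converges at time zero. For every $\tau>0$,
	\eqref{eq:sign} gives
	\[
		|\nu_r|\leq\tau\bigl(\cH_r^1+\cH_r^2\bigr)
		+\frac{\tanh|D_r|}{\tanh\tau}\,|\nu_r|\,.
	\]
	By \eqref{eq:s}, the upper limit in \eqref{eq:nu-small} is at most
	$C\tau\log(1/b)$, and $\tau$ is arbitrary.

	\step2 We prove that $\E|D_t(0)|\to0$ along a sequence of times decreasing to
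	zero. By \eqref{eq:X-bounds},
	\[
		\E|X_t^1(0)-X_t^2(0)|\leq Cb+\frac2g\int_{bt}^t\E|\nu_r|(\square)\,dr
		\qquad(b\leq1/2)\,,
	\]
	so the left side tends to zero with $t$. Next, rescale both limit points so
	that time $\lambda$ becomes time one. By compactness, along some sequence
	$\lambda_j\downarrow0$ they converge to two new limit points. The integral in
	\eqref{eq:nu-small} is invariant under rescaling, so the hole measures of the
	new limit points have the same law. This law determines $\Xi$, because
	\eqref{eq:liouville} gives $\Xi(t)=t\,\E\int_\square e^{X_t}d\cH_t$ at good
	times. Hence $\Xi^1(\lambda_j)/\Xi^2(\lambda_j)\to1$, and
	$\E|D_{\lambda_j}(0)|\to0$.

	\step3 We conclude. By Lemma~\ref{lem:dissipation}, $\E\Psi(D_t(0))$ is
	nonincreasing in $t$, so it vanishes identically. Thus
	\[
		\log\Xi^2(1)-\log\Xi^1(1)=\E D_1(0)=0\,.
	\]
	Every subsequential limit of $\Xi_n$ equals $\Xi(1)$ for some limit point.
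	Therefore $\Xi_n$ converges, and its limit lies in $(0,\infty)$ by
	Proposition~\ref{prop:bounded}. As explained after \eqref{eq:Xi}, this proves
	the theorem.
\end{proof}

\end{document}
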